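\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newcommand{\R}{\mathbb{R}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title[Nonrelativistic limit by direct minimization]{Nonrelativistic limit of Maxwell-Klein-Gordon ground states by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maxwell-Klein-Gordon; Schr\"odinger-Poisson; nonrelativistic limit; ground state}

\begin{document}

\begin{abstract}
Jin and Seok proved that for $3<p<6$ the electrostatic nonlinear Maxwell-Klein-Gordon equations have ground states for all admissible parameters, and that these converge in $H^2$ to Schr\"odinger-Poisson ground states as the speed of light tends to infinity. We give a short proof of this theorem. Once an unknown is added, the relativistic action scales exactly like the Schr\"odinger-Poisson action, and the ground states are the global minimizers of an explicit functional. Existence and convergence then both follow from the compactness of minimizing sequences. The same variables give a brief construction of two positive solutions for $2<p<3$.
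\end{abstract}

\maketitle

\section{Introduction}

A scalar field $\Psi$ of mass $m>0$ and charge $q>0$, coupled to an electromagnetic potential $A_\alpha$ on Minkowski space $\R^{1+3}$, obeys the nonlinear Maxwell-Klein-Gordon equations
\begin{equation}\tag{NMKG}
D_\alpha D^\alpha\Psi=(mc)^2\Psi-|\Psi|^{p-2}\Psi,\qquad
\partial^\beta F_{\alpha\beta}=\frac qc\,\mathrm{Im}\big(\Psi\overline{D_\alpha\Psi}\big).
\end{equation}
Here $c$ is the speed of light, $\partial_0=c^{-1}\partial_t$, $D_\alpha=\partial_\alpha+i\frac qcA_\alpha$ and $F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha$. We consider electrostatic standing waves
\[
\Psi=e^{i(mc^2-\mu)t}u(x),\qquad A_0=-\phi(x),\qquad A_1=A_2=A_3=0,
\]
with $u$ real, $\mu>0$ and $c>c_0:=\sqrt{\mu/m}$. Their profiles satisfy
\begin{equation}\label{sys}
\left\{\begin{aligned}
&-\Delta u+(a+2b\phi-k^2\phi^2)u=|u|^{p-2}u,\\
&-\Delta\phi+k^2u^2\phi=bu^2,
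\end{aligned}\right.\qquad\text{in }\R^3,
\end{equation}
where
\[
a=a_c=2m\mu-\frac{\mu^2}{c^2},\qquad b=b_c=q\Big(m-\frac{\mu}{c^2}\Big),\qquad k=k_c=\frac qc.
\]
We allow $c=\infty$. Then $(a,b,k)=(2m\mu,qm,0)$, and \eqref{sys} is the nonlinear Schr\"odinger-Poisson system
\begin{equation}\tag{NSP}
-\Delta u+2m\mu u+2qm\phi u=|u|^{p-2}u,\qquad -\Delta\phi=qmu^2.
\end{equation}
Note that $m\mu<a_c\le a_\infty$ and $0<b_c\le b_\infty$.

For $u\in H^1(\R^3)$, let $\phi_u\in D^{1,2}(\R^3)$ be the unique solution of the second equation in \eqref{sys}, given by the Lax-Milgram theorem. We call $u$ a \emph{solution} if $(u,\phi_u)$ solves \eqref{sys} weakly. The action and the ground energy level are
\begin{gather*}
I_c(u)=\frac12\int_{\R^3}\big(|\nabla u|^2+au^2+bu^2\phi_u\big)dx-\frac1p\int_{\R^3}|u|^pdx,\\
E_c=\inf\{I_c(u)\mid u\neq0\text{ is a solution}\}.
\end{gather*}
A \emph{ground state} is a solution $u\ne0$ with $I_c(u)=E_c$. These are the definitions of \cite{JS}, except that our potentials have the opposite sign.

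For finite $c$, solutions were first obtained by Benci and Fortunato \cite{BF} when $4<p<6$. D'Aprile and Mugnai \cite{DM1} and Azzollini, Pisani and Pomponio \cite{APP} enlarged the range, and the latter work reaches all admissible parameters for $3<p<4$. Ground states were found by Azzollini and Pomponio \cite{AP1} and by Wang \cite{Wang}, under a restriction on the frequency when $p<4$.

For NSP with $3<p<6$, Ruiz \cite{R} constructed a radial solution by minimizing on a manifold attached to the scaling $t^2u(tx)$. Azzollini and Pomponio \cite{AP} then obtained a ground state. The link between the two systems is the following theorem of Jin and Seok \cite[Theorem 1]{JS}.

\begin{thm}[Ground states and their limit]\label{thm1}
Let $m,\mu,q>0$ and $3<p<6$.
\begin{enumerate}[$(i)$]
\item For every $c\in(c_0,\infty]$, the system \eqref{sys} has a ground state.
\item Every ground state lies in $H^2(\R^3)$. If $c_n\to\infty$ and $u_n$ is any ground state for $c=c_n$, then along a subsequence, suitable translates $u_n(\cdot+x_n)$ converge in $H^2(\R^3)$ to a ground state of NSP.
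\end{enumerate}
\end{thm}

Most of the proof in \cite{JS} is spent on the estimate $\limsup_{c\to\infty}E_c\le E_\infty$. For finite $c$ the term $\int u^2\phi_u$ is not homogeneous under Ruiz's scaling, and Jin and Seok report that they found no suitable minimization problem for $3<p<4$. They therefore prove uniform decay of the ground states of NSP, and run a deformation argument of Byeon-Jeanjean type \cite{BJ} near that set. Part (i) relies on the existence theorem of \cite{APP}.

We show that a minimization problem is available, and that it needs no constraint. The steps are as follows.
\begin{enumerate}[1.]
\item Taking $z=ku\phi$ as an independent unknown turns the action into a sum of three terms, each homogeneous under Ruiz's scaling.
\item The ground states are exactly the minimizers of an explicit function $W_c$ of these three terms. Minimizing sequences of $W_c$ are compact up to translation.
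\item Testing with $z=0$ gives $E_c\le E_\infty$ for every $c$.
\item Hence ground states with $c\to\infty$ form a minimizing sequence of $W_\infty$, and step 2 applies again.
\end{enumerate}
The argument uses no deformation, Palais-Smale sequence, decay estimate or maximum principle. It also uses no earlier existence theorem for either system.

Several ingredients have precedents. If $\omega=mc-\mu/c$, then $\omega u-z$ is the amplitude of $D_0\Psi$, so step 1 is a passage to Hamiltonian variables. Benci and Fortunato use such variables in their work on stable solitons \cite{BF1,BF2}. They also minimize a ratio plus a coercive term, and we exclude splitting in the same way as \cite{BF2}. The scaling is that of \cite{R}, and replacing a constraint by an explicit quotient goes back to Weinstein \cite{W}. The plan of deriving convergence from an upper energy bound is that of \cite{JS}. What we add is the exact scaling in the variables $(u,z)$ and the functional $W_c$.

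The new variables are also convenient when $2<p<3$ and $q$ is small. In this case Ruiz \cite{R} found a positive radial solution $u_\infty$ of NSP that branches at $q=0$ from the positive radial solution $w_0$ of
\begin{equation}\label{nls}
-\Delta w+2m\mu w=w^{p-1}\quad\text{in }\R^3.
\end{equation}
He also showed that $I_\infty$ attains a negative minimum among radial functions. Let $\mathcal K$ be the set of nonnegative radial minimizers.

\begin{thm}[Two positive solutions]\label{thm2}
Let $m,\mu>0$, $2<p<3$, and let $q>0$ be small. For all large $c$, the system \eqref{sys} has two distinct positive radial solutions $u_c$ and $v_c$ such that
\[
\lim_{c\to\infty}\|u_c-u_\infty\|_{H^1}=0,\qquad
\lim_{c\to\infty}\inf_{v\in\mathcal K}\|v_c-v\|_{H^1}=0.
\]
\end{thm}

In \cite[Theorem 2]{JS} the second limit is written as convergence to a minimizer $v_\infty$. The argument there gives convergence to the set $\mathcal K$, and this is the form we prove. If $\mathcal K$ has several elements, we do not claim convergence to a prescribed one.

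Section \ref{s2} introduces the new variables. Section \ref{s3} constructs the ground states, and Section \ref{s4} completes the proof of Theorem \ref{thm1}. Section \ref{s5} proves Theorem \ref{thm2}. Three routine lemmas are proved in the Appendix.

\section{Preliminaries}\label{s2}

\subsection{Function spaces}
All functions are real valued and defined on $\R^3$, and $\|\cdot\|_r$ is the $L^r$ norm. The space $D^{1,2}$ is the completion of $C_0^\infty$ under $\|\nabla\cdot\|_2$. Its dual is a Hilbert space with norm
\[
\|f\|_*=\|\nabla(-\Delta)^{-1}f\|_2\le C\|f\|_{6/5}.
\]
For $2<p<6$ we use the Gagliardo-Nirenberg inequality
\begin{equation}\label{gn}
\|u\|_p^p\le C\|\nabla u\|_2^{3(p-2)/2}\|u\|_2^{(6-p)/2}
\end{equation}
and two classical facts about a bounded sequence $(u_n)$ in $H^1$.
\begin{itemize}
\item (Lions \cite[Lemma I.1]{L}) If $\inf_n\|u_n\|_p>0$, then a subsequence of translates $u_n(\cdot+x_n)$ has a nonzero weak limit.
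\item (Brezis-Lieb \cite{BL}) If $u_n\to u$ a.e., then $\|u_n\|_p^p=\|u\|_p^p+\|u_n-u\|_p^p+o(1)$.
\end{itemize}

\subsection{A variational setting for both systems}
Let $2<p<6$ and $c\in(c_0,\infty]$. For $U=(u,z)$ in $X:=H^1\times L^2$, define the charge density
\[
\rho_c(U)=bu^2-kuz.
\]
Since $\|uz\|_{6/5}\le\|u\|_3\|z\|_2$, this is a continuous quadratic map from $X$ to $L^{6/5}$. Set
\[
T_c(U)=\frac12\|\nabla u\|_2^2+\frac12\|\rho_c(U)\|_*^2,\qquad
M_c(U)=\frac a2\|u\|_2^2+\frac12\|z\|_2^2,\qquad
P(U)=\frac1p\|u\|_p^p,
\]
and
\[
S_c=T_c+M_c-P\in C^2(X).
\]
We omit the index $c$ when it is fixed. The definitions give
\begin{equation}\label{unif}
T_c\to T_\infty\ \text{ and }\ M_c\to M_\infty\quad\text{as }c\to\infty,\text{ uniformly on bounded subsets of }X.
\end{equation}
For $U^t(x)=t^2U(tx)$ with $t>0$, a change of variables gives
\begin{equation}\label{scal}
T(U^t)=t^3T(U),\qquad M(U^t)=tM(U),\qquad P(U^t)=t^{2p-3}P(U).
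\end{equation}

\begin{prop}\label{lift}
For $u\in H^1$ put $\hat u=(u,ku\phi_u)\in X$. Then $\rho(\hat u)=-\Delta\phi_u$ and $S_c(\hat u)=I_c(u)$. The critical points of $S_c$ are exactly the pairs $\hat u$ with $u$ a solution of \eqref{sys}.
\end{prop}

\begin{proof}
The identity $\rho(\hat u)=-\Delta\phi_u$ is the second equation of \eqref{sys}. Testing that equation with $\phi_u$ gives
\begin{equation}\label{gauss}
\|\nabla\phi_u\|_2^2+\|ku\phi_u\|_2^2=b\int_{\R^3}u^2\phi_u\,dx,
\end{equation}
so $S_c(\hat u)=I_c(u)$. For any $U=(u,z)$, with $\phi=(-\Delta)^{-1}\rho(U)$, we have
\[
S_c'(U)(v,y)=\int_{\R^3}\nabla u\cdot\nabla v+\big(au+2b\phi u-k\phi z-|u|^{p-2}u\big)v+(z-ku\phi)y\,dx.
\]
If the coefficient of $y$ vanishes, then $-\Delta\phi=bu^2-k^2u^2\phi$. Thus $\phi=\phi_u$ and $U=\hat u$. Conversely, that coefficient vanishes at $U=\hat u$, and the remaining terms are then the weak form of the first equation of \eqref{sys}.
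\end{proof}

\section{Construction of ground states with $E_c\le E_\infty$}\label{s3}

In this section and the next, $3<p<6$. Put
\[
\theta=\frac{2p-3}{3}>1,\qquad \gamma=1-\frac1\theta,\qquad Q=T+\frac13M.
\]
Since $a>m\mu$, we have $\|U\|_X^2\le CQ(U)$ with $C$ independent of $c$. On the open set $\Omega=\{(u,z)\in X\mid u\neq0\}$ we define
\begin{equation}\label{W}
W_c=\frac23M+\max_{s>0}\big(sQ-s^\theta P\big)=\frac23M+\gamma\lambda Q,
\qquad\text{where }\ \lambda=\Big(\frac{Q}{\theta P}\Big)^{\frac1{\theta-1}}
\end{equation}
is the point at which the maximum is attained. This is the upper bound for $\max_{t>0}S_c(U^t)$ that one gets from \eqref{scal} by using $t\le(t^3+2)/3$ and putting $s=t^3$.

As a function of the three positive numbers $T,M,P$, the expression \eqref{W} is smooth, it is increasing in $T$ and $M$, and
\begin{equation}\label{dW}
dW=\frac23\,dM+\lambda\,dQ-\lambda^\theta dP.
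\end{equation}
In particular,
\begin{equation}\label{one}
\lambda(U)=1\quad\Longrightarrow\quad W_c(U)=S_c(U)\ \text{ and }\ W_c'(U)=S_c'(U).
\end{equation}
We study the minimization problem
\[
e_c=\inf_\Omega W_c\in[0,\infty).
\]

\begin{prop}\label{bound}
For each $K>0$ there is $C>0$, independent of $c\in(c_0,\infty]$, such that $W_c(U)\le K$ implies
\[
\|U\|_X\le C,\qquad C^{-1}\le Q_c(U)\le C,\qquad C^{-1}\le P(U)\le C.
\]
\end{prop}

\begin{proof}
By \eqref{W}, both $M$ and $(\lambda Q)^{\theta-1}=Q^\theta/(\theta P)$ are bounded. Together with \eqref{gn}, this gives
\[
Q^\theta\le CP\le CQ^{3(p-2)/4}M^{(6-p)/4}.
\]
Since $\theta-3(p-2)/4=(6-p)/12>0$, we get $Q\le CM^3$. The bound on $M$ now bounds $Q$ from above, and $M\le3Q$ bounds $Q$ from below. The bounds on $P$ follow from the display.
\end{proof}

\begin{prop}\label{comp}
Fix $c\in(c_0,\infty]$ and let $U_n\in\Omega$ satisfy $W_c(U_n)\to e_c$. Then a subsequence of translates $U_n(\cdot+x_n)$ converges in $X$ to a minimizer of $W_c$.
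\end{prop}

\begin{proof}
By Proposition \ref{bound} and Lions' lemma, after translating and passing to a subsequence, we have
\[
U_n\rightharpoonup U\in\Omega,\qquad u_n\to u\ \text{a.e.},\qquad \lambda(U_n)\to\ell\in(0,\infty).
\]
Consider the following two linear combinations of $T$, $M$ and $P$:
\[
H=\frac23M+\gamma\ell Q,\qquad G=Q-\theta\ell^{\theta-1}P.
\]
They satisfy $H(U_n)\to e_c$ and $G(U_n)\to0$. So for $V_n=U_n-U$, Lemma \ref{split} gives
\begin{equation}\label{HG}
H(U)+H(V_n)\to e_c,\qquad G(U)+G(V_n)\to0.
\end{equation}
If $V\neq0$ and $G(V)\le0$, then $V\in\Omega$ and $\lambda(V)\le\ell$, whence
\begin{equation}\label{key}
H(V)\ge W_c(V)\ge e_c.
\end{equation}

Suppose that $G(U)>0$. Then $G(V_n)<0$ for large $n$, so $H(V_n)\ge e_c$ by \eqref{key}. This contradicts \eqref{HG}, because $H(U)>0$. Hence $G(U)\le0$, and \eqref{key} gives $H(U)\ge e_c$. Now \eqref{HG} forces $H(V_n)\to0$. Thus $U_n\to U$ in $X$, and $W_c(U)=e_c$ by continuity.
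\end{proof}

\begin{prop}\label{char}
For $c\in(c_0,\infty]$ we have $E_c=e_c$. The minimizers of $W_c$ are exactly the pairs $\hat u$ with $u$ a ground state of \eqref{sys}.
\end{prop}

\begin{proof}
If $u\neq0$ is a solution, then $\lambda(\hat u)=1$ by the Nehari-Pohozaev identity of Lemma \ref{poh}. By \eqref{one} and Proposition \ref{lift},
\begin{equation}\label{low}
I_c(u)=W_c(\hat u)\ge e_c.
\end{equation}

Now let $U$ be any minimizer of $W_c$; one exists by Proposition \ref{comp}. From \eqref{scal}, \eqref{dW} and $\theta\lambda^\theta P=\lambda Q$, we obtain
\[
0=\frac{d}{dt}\Big|_{t=1}W_c(U^t)
=\frac23M+\lambda\Big(3T+\frac13M\Big)-3\lambda Q=\frac23(1-\lambda)M.
\]
So $\lambda(U)=1$, and \eqref{one} gives $S_c'(U)=0$ and $S_c(U)=e_c$. By Proposition \ref{lift}, $U=\hat u$ for a solution $u\ne0$ with $I_c(u)=e_c$. In view of \eqref{low}, $u$ is a ground state and $E_c=e_c$. Conversely, \eqref{low} then shows that $\hat u$ is a minimizer for every ground state $u$.
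\end{proof}

\begin{prop}\label{upper}
For every $c>c_0$ we have $e_c\le e_\infty$.
\end{prop}

\begin{proof}
Let $(u,z)\in\Omega$. Since $a_c\le a_\infty$ and $0<b_c\le b_\infty$, we have $M_c(u,0)\le M_\infty(u,z)$ and $T_c(u,0)\le T_\infty(u,z)$. Hence $e_c\le W_c(u,0)\le W_\infty(u,z)$.
\end{proof}

\section{Convergence of ground states for $3<p<6$}\label{s4}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Part (i) follows from Propositions \ref{comp} and \ref{char}. Ground states lie in $H^2$ by Lemma \ref{reg}.

Let $c_n\to\infty$, let $u_n$ be a ground state for $c=c_n$, and put $U_n=\hat u_n$. Propositions \ref{char} and \ref{upper} give $W_{c_n}(U_n)\le e_\infty$. So the bounds of Proposition \ref{bound} hold uniformly in $n$. By these bounds and \eqref{unif},
\[
e_\infty\le W_\infty(U_n)=W_{c_n}(U_n)+o(1)\le e_\infty+o(1).
\]
We may therefore apply Propositions \ref{comp} and \ref{char} with $c=\infty$. After translating and passing to a subsequence, $U_n\to(u,0)$ in $X$, where $u$ is a ground state of NSP.

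It remains to pass from $H^1$ to $H^2$. Let $\phi_n$ and $\phi$ be the potentials of $u_n$ and $u$. Since $\rho_{c_n}(U_n)\to\rho_\infty(u,0)$ in $L^{6/5}$, we have $\phi_n\to\phi$ in $L^6$. H\"older's inequality then gives
\[
(a_{c_n}+2b_{c_n}\phi_n-k_{c_n}^2\phi_n^2)u_n\to(2m\mu+2qm\phi)u\quad\text{in }L^2.
\]
By Lemma \ref{reg}, the sequence $u_n-u$ is bounded in $L^{12}$. As $2<2p-2<12$, interpolation gives $u_n\to u$ in $L^{2p-2}$. Hence $|u_n|^{p-2}u_n\to|u|^{p-2}u$ in $L^2$. The first equation of \eqref{sys} now shows that $\Delta u_n\to\Delta u$ in $L^2$, so $u_n\to u$ in $H^2$.
\end{proof}

\section{Convergence of two positive solutions for $2<p<3$}\label{s5}

Let $H^1_r$ and $X_r$ be the radial subspaces of $H^1$ and $X$. By rotation invariance, critical points of $S_c$ on $X_r$ are critical on $X$. We use three known facts, none of which concerns finite $c$.
\begin{itemize}
\item The embedding $H^1_r\subset L^p$ is compact \cite{S}.
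\item The linearization of \eqref{nls} at $w_0$ is invertible from $H^1_r$ to its dual \cite{K}.
\item For small $q$, the number $\kappa=\inf_{H^1_r}I_\infty$ is finite and negative, and $\mathcal K$ is nonempty and bounded in $H^1$ \cite[Theorem 4.3, Corollary 4.4]{R}.
\end{itemize}
If $u\neq0$ is a nonnegative solution, then $u$ and $\phi_u$ are continuous by Lemma \ref{reg}. So $u>0$ by the strong maximum principle, and it suffices to construct nonnegative solutions.

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
\emph{The solution $v_c$.} Let $B\subset X_r$ be a closed ball centered at $0$ that contains $\mathcal K\times\{0\}$, with room of at least $1$ to its boundary. If $U_n\rightharpoonup U$ in $X_r$, then Lemma \ref{split} and the compact embedding give, along a subsequence,
\begin{equation}\label{rad}
S_c(U_n)=S_c(U)+(T_c+M_c)(U_n-U)+o(1)
\end{equation}
for each fixed $c\in(c_0,\infty]$. Thus $S_c$ is weakly lower semicontinuous and has a minimizer $U_c=(v_c,z_c)$ on $B$. Changing the sign of both components on $\{v_c<0\}$ preserves the norm and the value of $S_c$. So we may assume that $v_c\ge0$.

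Since $S_\infty(u,z)=I_\infty(u)+\frac12\|z\|_2^2$, the minimum of $S_\infty$ on $B$ is $\kappa$. By \eqref{unif}, both $S_c(U_c)$ and $S_\infty(U_c)$ tend to $\kappa$ as $c\to\infty$. By \eqref{rad} for $S_\infty$, every sequence $U_{c_n}$ with $c_n\to\infty$ has a subsequence converging strongly to a point of $\mathcal K\times\{0\}$. Hence $\mathrm{dist}(U_c,\mathcal K\times\{0\})\to0$. For large $c$, the point $U_c$ is therefore interior to $B$, and $v_c$ is a solution with $I_c(v_c)<0$.

\emph{The solution $u_c$.} As in \cite{JS}, we use the implicit function theorem. Regard $(a,b,k)$ as free parameters in $S$. At $(2m\mu,0,0)$, the functional $S$ is the action of \eqref{nls} plus $\frac12\|z\|_2^2$. So $(w_0,0)$ is a nondegenerate critical point in $X_r$, at a positive level. It continues to a locally unique continuous family of critical points $U(a,b,k)$ for parameters in a neighborhood $N$ of $(2m\mu,0,0)$. Shrinking $N$, we keep their levels positive.

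Let $u$ be the first component of $U(a,b,k)$ and $\phi$ its potential. Test the equation with $u_-=\min\{u,0\}$, and note that $|u_-|\le|u-w_0|$. This gives
\[
\|u_-\|_{H^1}^2\le C\big(\|u-w_0\|_p^{p-2}+|b|\,\|\phi\|_6+k^2\|\phi\|_6^2\big)\|u_-\|_{H^1}^2.
\]
Shrinking $N$ again, we get $u\ge0$. For small $q$ we have $(2m\mu,qm,0)\in N$, and $U(2m\mu,qm,0)=(u_\infty,0)$ by local uniqueness. For large $c$, let $u_c$ be the first component of $U(a_c,b_c,k_c)$. Then $u_c\to u_\infty$ in $H^1$, and $u_c\ne v_c$ because $I_c(u_c)>0$.
\end{proof}

\begin{rmk}
The restriction to a ball cannot be removed. Since $S_c(u,\cdot)$ is convex with critical point $ku\phi_u$, for finite $c$ we have
\[
I_c(u)=\min_{z\in L^2}S_c(u,z)\le S_c(u,bu/k)=\frac12\|\nabla u\|_2^2+\frac{m^2c^2}2\|u\|_2^2-\frac1p\|u\|_p^p.
\]
So $I_c$ is unbounded below, even on $H^1_r$. In particular, the global minimizer conjectured in the introduction of \cite{JS} does not exist.
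\end{rmk}

\appendix
\section{Auxiliary estimates}

Throughout the appendix, $2<p<6$ and $c\in(c_0,\infty]$.

\begin{lem}\label{split}
Suppose that $U_n\rightharpoonup U$ in $X$ and $u_n\to u$ a.e. Then $J(U_n)=J(U)+J(U_n-U)+o(1)$ for $J=T,M,P$.
\end{lem}

\begin{proof}
For the quadratic terms this follows from weak convergence, and for $P$ it is the Brezis-Lieb lemma. Only $\|\rho\|_*^2$ remains. With $V_n=(v_n,y_n)=U_n-U$, we have
\[
\rho(U_n)=\rho(U)+\rho(V_n)+r_n,\qquad r_n=2buv_n-kuy_n-kzv_n.
\]
We claim that $\|r_n\|_*\to0$. The expression $r_n$ is bilinear in $(U,V_n)$, and $\|r_n\|_*\le C\|U\|_X\|V_n\|_X$. By density, keeping $V_n$ fixed, we may assume that $u,z\in C_0^\infty(B_R)$. Then $r_n$ is supported in $B_R$ and tends weakly to $0$ in $L^2(B_R)$. The inclusion $L^2(B_R)\subset(D^{1,2})^*$ is compact, being the adjoint of the compact restriction map $D^{1,2}\to L^2(B_R)$. This proves the claim.

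Next, $\rho(V_n)$ is bounded in $L^{6/5}$. It tends to $0$ in $L^1_{\rm loc}$, because $v_n\to0$ in $L^2_{\rm loc}$. So $\rho(V_n)\rightharpoonup0$ in $(D^{1,2})^*$, and expanding $\|\rho(U)+\rho(V_n)\|_*^2$ finishes the proof.
\end{proof}

The next lemma is a single step of the Moser and Brezis-Kato iteration \cite{BK}.

\begin{lem}\label{reg}
If $u$ is a solution of \eqref{sys} and $\phi=\phi_u$, then $u\in H^2$ and $\phi\in H^2_{\rm loc}$. Moreover, $\|u\|_{12}$ is bounded in terms of $\|u\|_{H^1}$ and $\|\phi\|_6$, uniformly in $c$.
\end{lem}

\begin{proof}
We have $-\Delta u+au=|u|^{p-2}u+f$, where $f=(k^2\phi^2-2b\phi)u$ satisfies
\[
\|f\|_2\le k^2\|\phi\|_6^2\|u\|_6+2b\|\phi\|_6\|u\|_3.
\]
For $L>0$, put $w=u\min\{|u|,L\}$ and test the equation with $u\min\{u^2,L^2\}$. Using \eqref{gn} and $\|w\|_2\le\|u\|_4^2$, we get
\[
\frac34\|\nabla w\|_2^2\le\|u\|_p^{p-2}\|w\|_p^2+\|f\|_2\|u\|_6^3\le C\|\nabla w\|_2^{3(p-2)/p}+C,
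\]
where $C$ depends only on the stated bounds. Since $3(p-2)/p<2$, the norm $\|\nabla w\|_2$ is bounded independently of $L$, and hence so is $\|w\|_6$. Letting $L\to\infty$ bounds $\|u\|_{12}$.

It follows that $|u|^{p-1}\in L^2$, so $\Delta u\in L^2$ and $u\in H^2$. Finally, $\Delta\phi=(k^2\phi-b)u^2\in L^2$, so $\phi\in H^2_{\rm loc}$.
\end{proof}

The Pohozaev identity used below is due to D'Aprile and Mugnai \cite{DM}. We derive it in our notation for completeness.

\begin{lem}\label{poh}
If $u$ is a solution of \eqref{sys}, then $3T(\hat u)+M(\hat u)=(2p-3)P(\hat u)$.
\end{lem}

\begin{proof}
Let $\phi=\phi_u$, and evaluate $M$ and $P$ at $\hat u$. The identity $S'(\hat u)\hat u=0$ reads
\begin{equation}\label{neh}
\|\nabla u\|_2^2+2\|\nabla\phi\|_2^2+2M-pP=0.
\end{equation}
Put $g=\frac1p|u|^p-\frac12(a+2b\phi-k^2\phi^2)u^2\in L^1$. By \eqref{gauss}, $\int g\,dx=P-M-\|\nabla\phi\|_2^2$. By \eqref{sys} and Lemma \ref{reg},
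\[
\nabla g=-\Delta u\,\nabla u+\Delta\phi\,\nabla\phi.
\]
Take the scalar product with $\xi=\chi(x/R)\,x$, where $\chi\in C_0^\infty$ equals $1$ near $0$, and integrate. For $w=u$ or $w=\phi$, integration by parts gives
\[
-\int_{\R^3}\Delta w\;\xi\cdot\nabla w\,dx
=\int_{\R^3}\sum_{i,j}\partial_i\xi_j\,\partial_iw\,\partial_jw-\frac12(\operatorname{div}\xi)|\nabla w|^2\,dx.
\]
As $R\to\infty$, the matrix $\nabla\xi$ stays bounded and converges pointwise to the identity. We obtain $-3\int g\,dx=-\frac12\|\nabla u\|_2^2+\frac12\|\nabla\phi\|_2^2$, that is,
\[
\frac12\|\nabla u\|_2^2+\frac52\|\nabla\phi\|_2^2+3M-3P=0.
\]
Subtracting this from twice \eqref{neh} gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APP} A. Azzollini, L. Pisani and A. Pomponio, \emph{Improved estimates and a limit case for the electrostatic Klein-Gordon-Maxwell system}, Proc. Roy. Soc. Edinburgh Sect. A 141 (2011), 449--463.

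\bibitem{AP} A. Azzollini and A. Pomponio, \emph{Ground state solutions for the nonlinear Schr\"odinger-Maxwell equations}, J. Math. Anal. Appl. 345 (2008), 90--108.

\bibitem{AP1} A. Azzollini and A. Pomponio, \emph{Ground state solutions for the nonlinear Klein-Gordon-Maxwell equations}, Topol. Methods Nonlinear Anal. 35 (2010), 33--42.

\bibitem{BF} V. Benci and D. Fortunato, \emph{Solitary waves of the nonlinear Klein-Gordon equation coupled with the Maxwell equations}, Rev. Math. Phys. 14 (2002), 409--420.

\bibitem{BF1} V. Benci and D. Fortunato, \emph{An abstract theorem on the existence of hylomorphic solitons}, arXiv:1103.1131.

\bibitem{BF2} V. Benci and D. Fortunato, \emph{Hylomorphic solitons and charged Q-balls: existence and stability}, arXiv:1212.3236.

\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

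\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{BJ} J. Byeon and L. Jeanjean, \emph{Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity}, Arch. Ration. Mech. Anal. 185 (2007), 185--200.

\bibitem{DM} T. D'Aprile and D. Mugnai, \emph{Non-existence results for the coupled Klein-Gordon-Maxwell equations}, Adv. Nonlinear Stud. 4 (2004), 307--322.

\bibitem{DM1} T. D'Aprile and D. Mugnai, \emph{Solitary waves for nonlinear Klein-Gordon-Maxwell and Schr\"odinger-Maxwell equations}, Proc. Roy. Soc. Edinburgh Sect. A 134 (2004), 893--906.

\bibitem{JS} S. Jin and J. Seok, \emph{Nonrelativistic limit of solitary waves for nonlinear Maxwell-Klein-Gordon equations}, arXiv:2012.00273.

\bibitem{K} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Ration. Mech. Anal. 105 (1989), 243--266.

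\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{R} D. Ruiz, \emph{The Schr\"odinger-Poisson equation under the effect of a nonlinear local term}, J. Funct. Anal. 237 (2006), 655--674.

\bibitem{S} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{Wang} F. Wang, \emph{Ground-state solutions for the electrostatic nonlinear Klein-Gordon-Maxwell system}, Nonlinear Anal. 74 (2011), 4796--4803.

\bibitem{W} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

\end{thebibliography}

\end{document}
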